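\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\SA}{\mathcal A}
\newcommand{\SB}{\mathcal B}
\newcommand{\SC}{\mathcal C}
\newcommand{\SD}{\mathcal D}
\newcommand{\SE}{\mathcal E}
\newcommand{\SL}{\mathcal L}
\newcommand{\SN}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\MP}{\mathit{MP}}
\newcommand{\norm}[1]{\| #1 \|_{\infty}}
\newcommand{\tv}[1]{\| #1 \|_{\mathrm{TV}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{note}{Note}

\title{A Short Proof of Weak Uniqueness for\\ Catalytic Branching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

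\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Kliem's theorem that the martingale problem for an
arbitrary catalytic branching network with locally H\"older coefficients is
well-posed. By the branching property, an $n$th order difference of the
transition law of the reference diffusion is a convolution of $n$ first order
differences. One elementary total variation estimate therefore bounds the
derivatives of all orders. This replaces the canonical measure calculus and the
weighted H\"older norms of the original proof.
\end{abstract}

% ============================================================
\section{INTRODUCTION}
% ============================================================

\subsection{Catalytic branching networks}

This paper concerns the following stochastic differential equations (SDEs) on
$\RR_+^d$. Each index $j$ in a set $R\subset\{1,\dots,d\}$ comes with a nonempty
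set $C_j$ of other indices, and
\begin{align}
 dx_t^{(j)}&=b_j(x_t)\,dt+\sqrt{2\gamma_j(x_t)\Bigl(\sum_{i\in C_j}x_t^{(i)}\Bigr)x_t^{(j)}}\;dB_t^j,
   && j\in R, \label{sde1}\\
 dx_t^{(j)}&=b_j(x_t)\,dt+\sqrt{2\gamma_j(x_t)\,x_t^{(j)}}\;dB_t^j,
   && j\notin R. \label{sde2}
\end{align}
The coordinate $x^{(j)}$ is the mass of a population whose branching is driven
by the types in $C_j$. Such systems include stochastic versions of the
hypercycle of Eigen and Schuster \cite{ES}, and they appear in the
renormalization of interacting branching models \cite{DGHSS}.

For $R=\emptyset$, weak uniqueness was proved in \cite{ABBP} and \cite{BP03}.
Dawson and Perkins \cite{DP} treated H\"older coefficients when every $C_j$ is a
singleton, and Kliem \cite{K} extended their result to all networks. Bass and
Perkins \cite{BP08} allowed coefficients that are merely continuous, using $L^2$
estimates and Cotlar's lemma. They need a single catalyst per reactant and
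strictly positive drift on every face, so their theorem does not contain
Kliem's. The recent pathwise uniqueness result of Xiong and Xu \cite{XX} for
cyclic networks takes weak uniqueness from \cite{DP} as an input. Our aim is a
short proof of the theorem of \cite{K} under its original hypotheses.

\subsection{Comparison with Dawson and Perkins \cite{DP} and Kliem \cite{K}}

Both papers regard the system locally as a perturbation of a reference diffusion
with semigroup $P_t$, and most of their length goes into estimates on $P_t$.
First and second derivatives are expressed as integrals against the canonical
measure of Feller's diffusion. These derivatives, and then their increments, are
estimated case by case, according to the coordinates involved and to which
excursions survive. A weighted H\"older norm adapted to the network is
constructed and shown to be equivalent to a semigroup norm. In \cite{K} there is
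the further difficulty that $P_t$ is not a product over the catalysts.

We use a factorization that holds for every network. Divide the initial state
and the drift into $n$ equal parts, keeping the time fixed. The transition law
is then an $n$-fold convolution, and in an $n$th order difference each increment
can be assigned to its own factor; see (\ref{factor}). Total variation is
submultiplicative under convolution, so only a first order difference has to be
estimated. This is done in Lemma \ref{first}, by computing the variance of a
binomial variable. Since fourth derivatives now cost no more than first ones, we
can apply the generator to second derivatives of $P_tf$ and close the argument
in the semigroup norm alone. Neither the canonical measure nor a weighted
H\"older space is needed. We also do without Markov selection, and a reflection
takes the place of the Girsanov transformation in \cite{K}.

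The following ingredients are borrowed. The perturbation and localization scheme
is that of Stroock and Varadhan \cite{SV}, and we compare two solutions through
the difference of their resolvents as, for instance, in \cite{BP08}. The
reference diffusion, its conditionally Gaussian form and Lemma \ref{negative}
come from \cite{DP,K}, and Lemma \ref{product} is a variant of their product
estimate. The idea of distinguishing whether added mass dies out is also theirs,
and our binomial identity is a finite analogue of their Poisson summation by
parts. The use of the semigroup norm, with dyadic summation and splitting of the
time integral, follows Athreya, Bass and Perkins \cite{ABP}. For L\'evy
processes it is standard to bound higher derivatives by first ones through a
subdivision of time, and gradient bounds are known to give Schauder estimates
\cite{Ku}. Gabrielli \cite{G} uses additivity in the initial state to show that
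affine semigroups preserve smoothness. I have not found the present use of
(\ref{factor}) in the literature.

No result of \cite{DP} or \cite{K} is assumed. Beyond stochastic calculus, we
quote only textbook facts on martingale problems (Remark \ref{standard}) and on
squared Bessel processes (Subsection \ref{sec:rep}).

\subsection{The model}

The network is a directed graph $(V,\SE)$ on $V=\{1,\dots,d\}$, where an edge
$(i,j)$ makes $i$ a catalyst of the reactant $j$.

\begin{hyp}\label{hyp1}
The graph has no loops.
\end{hyp}

Put $C_j=\{i:(i,j)\in\SE\}$, $R=\{j:C_j\neq\emptyset\}$ and $C=\bigcup_jC_j$. Let
\[
 \sigma_j(x)=\sum_{i\in C_j}x_i\quad(j\in R),\qquad \sigma_j(x)=1\quad(j\notin R).
\]
With $\partial_k=\partial/\partial x_k$, the system (\ref{sde1}), (\ref{sde2})
has generator
\[
 \SA=\sum_{k\in V}\bigl(\gamma_k(x)\sigma_k(x)x_k\,\partial_k^2+b_k(x)\,\partial_k\bigr).
\]

\subsection{Statement of the main result}

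\begin{hyp}\label{hyp2}
For each $k\in V$, the functions $\gamma_k:\RR_+^d\to(0,\infty)$ and
$b_k:\RR_+^d\to\RR$ are H\"older continuous on every compact set, and
$|b_k(x)|\le c(1+|x|)$. On the face $\{x_k=0\}$ we have $b_k\ge0$, with strict
inequality if $k\in C\cup R$.
\end{hyp}

The next definition covers both $\SA$ and its local modifications.

\begin{defi}
Let $I\subset V$ and $H_I=\{x\in\RR^d:x_i\ge0\text{ for }i\in I\}$. An operator
$\SL=\sum_k(q_k\partial_k^2+p_k\partial_k)$ with continuous coefficients
$q_k\ge0$ and $p_k$ on $H_I$ is \emph{admissible} if
\begin{itemize}
\item $q_i=0$ and $p_i\ge0$ on $\{x_i=0\}$ for each $i\in I$;
\item all $|p_k|$, and all $q_j$ with $j\notin I$, are at most $c(1+|x|)$.
\end{itemize}
A solution of $\MP(\SL,\nu)$ is a law on $\SC(\RR_+,H_I)$ under which the
coordinate process $x_t$ has initial distribution $\nu$ and
\[
 M_f(t)=f(x_t)-f(x_0)-\int_0^t\SL f(x_s)\,ds
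\]
is a local martingale in the canonical right-continuous filtration for every
$f\in\SC_b^2(H_I)$. We call $\SL$ \emph{well-posed} if there is exactly one
solution for each probability $\nu$ on $H_I$.
\end{defi}

Under Hypothesis \ref{hyp2}, $\SA$ is admissible on $H_V=\RR_+^d$.

\begin{rmk}\label{standard}
We use the following standard facts.
\begin{enumerate}
\item[(a)] Solutions of the martingale problem are the laws of weak solutions of
the associated SDE. An SDE on $\RR^d$ with continuous coefficients and compactly
supported initial law has a weak solution up to its explosion time
\cite[Section IV.2]{IW}.
\item[(b)] For a solution and a bounded stopping time $\tau$, the conditional
law of $x_{\tau+\cdot}$ given the path up to $\tau$ almost surely solves
$\MP(\SL,\delta_{x_\tau})$ \cite[Section 6.1]{SV}.
\item[(c)] If, for every $\nu$, any two solutions of $\MP(\SL,\nu)$ have the
same one-dimensional distributions, then there is at most one solution for every
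$\nu$ \cite[Theorem 4.4.2]{EK}.
\item[(d)] If $\SL$ is well-posed and $U\subset H_I$ is bounded and relatively
open, then the \emph{stopped problem} in $U$ has a unique solution for each
starting point. That is, there is just one law of a continuous process with that
starting point, stopped at its exit time $\tau$ from $U$, for which all
$M_f(\cdot\wedge\tau)$ are martingales \cite[Theorem 4.6.1]{EK}.
\end{enumerate}
\end{rmk}

As in \cite{K}, initial laws will be carried by
\[
 \SSS=\{x\in\RR_+^d:\ x_j+\sigma_j(x)>0\text{ for all }j\in R\}.
\]

\begin{lem}\label{stay}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. If $\nu(\SSS)=1$, then under any
solution of $\MP(\SA,\nu)$ the path almost surely never leaves $\SSS$.
\end{lem}

\begin{proof}
By conditioning we may take $x_0$ deterministic. Fix $j\in R$ and $n>|x_0|$, and
put $w=x_j+\sigma_j^2$. On $\{|x|\le n\}$ we have $\SA w\ge b_j-c\sigma_j$ and
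\[
 \sum_k\gamma_k\sigma_kx_k(\partial_kw)^2
 =\gamma_j\sigma_jx_j+4\sigma_j^2\sum_{i\in C_j}\gamma_i\sigma_ix_i\le c\,\sigma_jw .
\]
Hence $\SA\log w\ge(b_j-2c\sigma_j)/w$ where $w>0$. The numerator is positive on
$\{w=0\}$, so by compactness $\SA\log w\ge-c'$ on $\{|x|\le n,\ w>0\}$. Let
$0<\epsilon<w(x_0)$ and let $\tau$ be the exit time from
$\{|x|<n,\ w>\epsilon\}$. Then $E\log w(x_{t\wedge\tau})\ge\log w(x_0)-c't$.
Since $\log w$ is bounded above on $\{|x|\le n\}$, this forces
$P(\tau\le t,\ w(x_\tau)=\epsilon)\to0$ as $\epsilon\downarrow0$. As $t$ and $n$
are arbitrary, $w(x_t)$ never vanishes.
\end{proof}

\begin{thm}[Kliem \cite{K}]\label{main}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, $\MP(\SA,\nu)$ has one and only one
solution for every probability $\nu$ on $\SSS$.
\end{thm}

\subsection{Outline of the proof}\label{sec:outline}

Existence is Lemma \ref{exist} below. Uniqueness takes three steps, and we carry
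out the first two here in full. Write $U(z,r)=\{x\in\RR_+^d:|x-z|<r\}$.

\medskip
\emph{Step 1: Reduction to a local problem.} It suffices to prove the following.
\begin{equation}\label{local}
 \parbox{0.84\textwidth}{For each $x^0\in\SSS$ there is an $r>0$ such that the
 stopped problem for $\SA$ in $U(x^0,r)$ has at most one solution for each
 starting point.}
\end{equation}
Indeed, choose a sequence of such sets $U(z_m,r_m)$ for which the
$U(z_m,r_m/2)$ cover $\SSS$. Consider a solution of $\MP(\SA,\nu)$, which stays
in $\SSS$ by Lemma \ref{stay}. Let $\tau_0=0$. Given $\tau_n$, take the least
$m$ with $x_{\tau_n}\in U(z_m,r_m/2)$, and let $\tau_{n+1}$ be the minimum of
$\tau_n+1$ and the next exit time from $U(z_m,r_m)$. By (\ref{local}), Remark
\ref{standard}(b) and induction, $\nu$ determines the law of
$x_{\cdot\wedge\tau_n}$ for every $n$.

If $\tau_n\uparrow\tau<\infty$, then $x_\tau\in U(z_M,r_M/2)$ for some $M$.
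Therefore $|x_{\tau_{n+1}}-x_{\tau_n}|\ge\min_{m\le M}r_m/2$ for all large $n$,
which contradicts continuity. So $\tau_n\to\infty$, and the solution is unique.

\medskip
\emph{Step 2: The reference generator.} Fix $x^0\in\SSS$ and put
\[
 J=\{j\in R:\sigma_j(x^0)=0\},\qquad I=V\setminus J,\qquad \SSS_0=H_I .
\]
(In \cite{K}, $J$ and $I$ are called $N_R$ and $N_{C2}$.) Since $x^0\in\SSS$,
every $k$ with $x_k^0=0$ lies in $I$. In particular $C_j\subset I$ for $j\in J$.
Let $r_0>0$ be smaller than all positive coordinates of $x^0$. The closed ball
of radius $r_0$ about $x^0$ then meets $\RR_+^d$ and $\SSS_0$ in the same set
$K$. On $K$,
\begin{equation}\label{form}
 \SA=\sum_{k\in V}\bigl(g_ka_k\,\partial_k^2+b_k\,\partial_k\bigr),\qquad
 a_k(x)=\begin{cases}x_k,&k\in I,\\ \sum_{i\in C_k}x_i,&k\in J,\end{cases}
\end{equation}
where $g_i=\gamma_i\sigma_i$ for $i\in I$ and $g_j=\gamma_jx_j$ for $j\in J$. We
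have $g_k\ge0$ and $g_k(x^0)>0$, and all $g_k$ and $b_k$ are $\alpha$-H\"older
on $K$ for some $\alpha\in(0,1)$.

We may assume that $b_i(x^0)\ge0$ for all $i\in I$. To see this, suppose
$b_i(x^0)<0$. Then $x_i^0>0$, so $x_i$ occurs in no $a_k$ with $k\ne i$. The
reflection $\rho$ that replaces $x_i$ by $2x_i^0-x_i$ fixes $x^0$, and it
preserves $K$ and each $U(x^0,r)$ with $r\le r_0$. In the new coordinates $\SA$
again has the form (\ref{form}) on $K$. The new $i$th coefficients are
\[
 g_i(\rho x)\,\frac{2x_i^0-x_i}{x_i}\qquad\text{and}\qquad-b_i(\rho x),
\]
and the others are composed with $\rho$. As $x_i$ is bounded away from $0$ on
$K$, the properties listed after (\ref{form}) persist, and so do the signs of
the drifts on the faces that meet $K$. It is enough to prove (\ref{local}) in
the new coordinates, so we reflect each such $i$ in turn.

Now set $\gamma_k^0=g_k(x^0)$ and $b_k^0=b_k(x^0)$, and define on $\SSS_0$
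\[
 \SA^0=\sum_{k\in V}\bigl(\gamma_k^0a_k\,\partial_k^2+b_k^0\,\partial_k\bigr).
\]
By the above and Hypothesis \ref{hyp2},
\begin{equation}\label{signs}
 \gamma_k^0>0\ \ (k\in V),\qquad b_i^0\ge0\ \ (i\in I),\qquad
 b_i^0>0\ \ (i\in C_j,\ j\in J).
\end{equation}
For $0<r<r_0/2$, let $\chi:\RR^d\to[0,1]$ be Lipschitz, equal to $1$ for
$|x-x^0|\le r$ and to $0$ for $|x-x^0|\ge2r$. The operator
$\tilde\SA=\chi\SA+(1-\chi)\SA^0$ is admissible on $\SSS_0$ and agrees with
$\SA$ on $U(x^0,r)$. It can be written as
\begin{equation}\label{pert}
 \tilde\SA=\SA^0+\SB,\qquad \SB=\sum_{D\in\SD}\phi_DD,\qquad
 \SD=\{\partial_k,\ a_k\partial_k^2:k\in V\}.
\end{equation}
The $\phi_D$ are the functions $\chi\cdot(b_k-b_k^0)$ and
$\chi\cdot(g_k-\gamma_k^0)$. They are $\alpha$-H\"older with compact support,
and $\norm{\phi_D}\to0$ as $r\downarrow0$.

\medskip
\emph{Step 3: The key estimate.} Let $P_t$ be the semigroup of $\SA^0$. For
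$\lambda,\delta>0$ define the truncated resolvent
\[
 R_\lambda^\delta f=\int_\delta^\infty e^{-\lambda t}P_tf\,dt .
\]
We show that for small $r$, all large $\lambda$ and all $\delta>0$,
\begin{equation}\label{key}
 \|\SB R_\lambda^\delta f\|_\alpha\le\tfrac12\|f\|_\alpha
\end{equation}
in the norm defined next. It will follow that $\tilde\SA$ is well-posed, which
gives (\ref{local}).

\subsection{The semigroup norm}

Following \cite{ABP}, for $f\in\SC_b(\SSS_0)$ let
\[
 |f|_\alpha=\sup_{t>0}t^{-\alpha/2}\norm{P_tf-f},\qquad
 \|f\|_\alpha=\norm f+|f|_\alpha ,
\]
and let $\SSS^\alpha=\{f\in\SC_b(\SSS_0):\|f\|_\alpha<\infty\}$.

\begin{conv}
From now on, constants $c$ depend only on $\alpha$, on $\SA^0$ and on any
parameters shown as subscripts. In particular they do not depend on $r$ unless a
subscript does.
\end{conv}

\subsection{Outline of the paper}

Subsection \ref{sec:rep} records the convolution and scaling properties of
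$P_t$. The first order estimate is proved in Subsection \ref{sec:first} and
extended to all orders in Subsection \ref{sec:all}. Subsection \ref{sec:norm}
passes to the semigroup norm. Section \ref{sec:unique} proves (\ref{key}) and
Theorem \ref{main}.

% ============================================================
\section{PROPERTIES OF THE SEMIGROUP}
% ============================================================

\subsection{Representation of the semigroup}\label{sec:rep}

For $\gamma>0$ and $b,z\ge0$, Feller's diffusion is the pathwise unique
nonnegative solution of $dZ_t=b\,dt+\sqrt{2\gamma Z_t}\,dB_t$, $Z_0=z$. The
process $2Z/\gamma$ is a squared Bessel process of dimension $2b/\gamma$, and we
take the following facts from \cite[Section XI.1]{RY}. The sum of independent
Feller diffusions with parameters $(\gamma,b,z)$ and $(\gamma,b',z')$ is one
with parameters $(\gamma,b+b',z+z')$. Moreover,
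\begin{gather}
 EZ_t=z+bt,\qquad\quad P(Z_1=0)=e^{-z/\gamma}\ \text{ if }b=0,\label{feller}\\
 E\exp\Bigl(-\frac{u^2}{\gamma}\int_0^1Z_s\,ds\Bigr)
 =(\cosh u)^{-b/\gamma}\exp\Bigl(-\frac z\gamma\,u\tanh u\Bigr),\qquad u\ge0.
 \label{laplace}
\end{gather}

For $x\in\SSS_0$ and a parameter $\theta\ge0$ consider
\begin{equation}\label{model}
 dx_t^{(k)}=\theta b_k^0\,dt+\sqrt{2\gamma_k^0a_k(x_t)}\,dB_t^k\quad(k\in V),
 \qquad x_0=x .
\end{equation}
The coordinates in $I$ are independent Feller diffusions, and those in $J$ are
stochastic integrals of functions of them. So (\ref{model}) has a pathwise
unique solution, which is a Markov process on $\SSS_0$. Given the paths of the
coordinates in $I$, the variables $x_1^{(j)}$, $j\in J$, are independent with
normal laws
\begin{equation}\label{normal}
 \SN\bigl(x_j+\theta b_j^0,\ 2\gamma_j^0Y_j\bigr),\qquad Y_j=\int_0^1a_j(x_s)\,ds .
\end{equation}

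\begin{nota}
Let $\mu_x^\theta$ be the law at time $1$ of the solution of (\ref{model}). For
a finite signed measure $\mu$ on $\RR^d$, write $\mu(f)=\int f\,d\mu$ and
$\tv\mu=\sup_{\norm f\le1}|\mu(f)|$. Then $\tv{\mu*\mu'}\le\tv\mu\tv{\mu'}$. The
$k$th unit vector is $e_k$.
\end{nota}

The semigroup $P_t$ is that of (\ref{model}) with $\theta=1$. Since the $a_k$
are linear, $(t^{-1}x_{ts})_{s\ge0}$ solves the same equation from $x/t$. Hence
\begin{equation}\label{scaling}
 P_tf(x)=\mu^1_{x/t}\bigl(f(t\,\cdot)\bigr).
\end{equation}
If $g\in\SC^2(\SSS_0)$ and both $g$ and $\SA^0g$ are bounded, It\^o's formula
gives
\begin{equation}\label{dynkin}
 P_sg-g=\int_0^sP_t\SA^0g\,dt .
\end{equation}

\begin{lem}\label{branching}
For $x,y\in\SSS_0$ and $\theta,\theta'\ge0$ we have
$\mu_x^\theta*\mu_y^{\theta'}=\mu_{x+y}^{\theta+\theta'}$.
\end{lem}

\begin{proof}
Add two independent solutions of (\ref{model}). The coordinates in $I$ of the
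sum are independent Feller diffusions with the required parameters. Given these
coordinates of both solutions, the means and variances in (\ref{normal}) add.
Since $Y_j$ is linear in the path, the result is (\ref{normal}) for the summed
path.
\end{proof}

\begin{lem}\label{negative}
For $\theta>0$ and $j\in J$ we have $E[Y_j^{-1}]\le c_\theta(1+a_j(x))^{-1}$.
\end{lem}

\begin{proof}
Choose $i\in C_j$ with $x_i\ge a_j(x)/d$. Put $\gamma=\gamma_i^0$,
$b=\theta b_i^0$ and $T=\int_0^1x_s^{(i)}ds\le Y_j$. By (\ref{signs}), $b>0$.
Both $\log\cosh u$ and $u\tanh u$ are at least a positive multiple of
$u\wedge u^2$. So (\ref{laplace}) gives
\[
 E[T^{-1}]=\int_0^\infty\frac{2u}\gamma\,Ee^{-u^2T/\gamma}\,du
 \le\int_0^\infty\frac{2u}\gamma\,e^{-c(b+x_i)(u\wedge u^2)}\,du
 \le\frac{c'}{b+x_i}+\frac{c'}{(b+x_i)^2}\le\frac{c_\theta}{1+x_i}.\qedhere
\]
\end{proof}

\subsection{Decomposition of a first order difference}\label{sec:first}

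For $v>0$ and $h,w\ge0$,
\begin{equation}\label{gauss}
 \tv{\SN(m+h,v+w)-\SN(m,v)}\le\frac h{\sqrt v}+\frac wv .
\end{equation}
Indeed, if $G$ is standard normal, the derivatives of the normal density in $m$
and in $v$ have $L^1$ norms $E|G|/\sqrt v\le1/\sqrt v$ and
$E|G^2-1|/(2v)\le1/v$.

\begin{lem}\label{first}
For $\theta>0$, $x\in\SSS_0$, $k\in V$ and $0<h\le1$,
\[
 \tv{\mu_{x+he_k}^\theta-\mu_x^\theta}\le\frac{c_\theta\,h}{\sqrt{1+a_k(x)}} .
\]
\end{lem}

\begin{proof}
If $k\in J$, only the $k$th mean in (\ref{normal}) changes. By (\ref{gauss}) the
left side is at most $hE[(2\gamma_k^0Y_k)^{-1/2}]$, and Jensen's inequality and
Lemma \ref{negative} give the claim.

Now let $k=i\in I$. Put $\mu=\mu_x^\theta$ and $\pi=\mu_{he_i}^0$, so that
$\mu_{x+he_i}^\theta=\mu*\pi$. The measure $\pi$ is the law of
\begin{equation}\label{family}
 Z_1e_i+\sum_{j\in J:\,i\in C_j}\sqrt{2\gamma_j^0T}\;G_je_j,\qquad T=\int_0^1Z_s\,ds,
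\end{equation}
where $Z$ is a Feller diffusion with parameters $(\gamma_i^0,0,h)$ and the $G_j$
are standard normal, all independent. Let $A=\{y:y_i=0\}$ be the event of
extinction, and put $q=\pi(A)$ and $\pi_0=\pi(\,\cdot\mid A)$. By (\ref{feller}),
$ET=h$ and $q=e^{-h/\gamma_i^0}$, so
\[
 1/q\le c,\qquad 1-q\le ch .
\]
We compare both $\mu$ and $\mu*\pi$ with $\mu*\pi_0$.

\smallskip
\emph{Comparison with $\mu$.} On $\{Z_1=0\}$, adding (\ref{family}) to an
independent solution of (\ref{model}) at time $1$ leaves the coordinates in $I$
unchanged. Given all the Feller paths, its only effect is to replace $Y_j$ by
$Y_j+T$ in (\ref{normal}) when $i\in C_j$. Apply (\ref{gauss}) to one coordinate
at a time. Independence, Lemma \ref{negative} and $a_j(x)\ge x_i$ give
\begin{equation}\label{dead}
 \tv{\mu*\pi_0-\mu}\le\sum_{j\in J:\,i\in C_j}E[T\mid Z_1=0]\;E[Y_j^{-1}]
 \le\frac hq\cdot\frac{c_\theta}{1+x_i}.
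\end{equation}

\emph{Comparison with $\mu*\pi$.} Let $n=\lfloor x_i/h\rfloor+1$ and
$x'=x-(n-1)he_i\in\SSS_0$. By Lemma \ref{branching},
$\mu=\mu_{x'}^\theta*\pi^{*(n-1)}$. Take independent random vectors $\xi_0$ with
law $\mu_{x'}^\theta$ and $\xi_1,\dots,\xi_n$ with law $\pi$, and let
$W=\xi_0+\dots+\xi_n$. For bounded Borel $f$ and each $l\in\{1,\dots,n\}$,
\[
 (\mu*\pi)(f)=Ef(W),\qquad(\mu*\pi_0)(f)=q^{-1}E\bigl[f(W)1_A(\xi_l)\bigr].
\]
Average over $l$. With $N=\sum_{l=1}^n1_A(\xi_l)$, which is binomial with
parameters $n$ and $q$, we get
\[
 (\mu*\pi-\mu*\pi_0)(f)=E\Bigl[f(W)\Bigl(1-\frac N{nq}\Bigr)\Bigr].
\]
The variable $1-N/(nq)$ has mean zero and variance $(1-q)/(nq)$. By the triangle
inequality its $L^1$ norm is also at most $E|1-q^{-1}1_A(\xi_1)|=2(1-q)$. Since
$n>x_i/h$,
\[
 \tv{\mu*\pi-\mu*\pi_0}\le\min\Bigl\{2(1-q),\sqrt{\frac{1-q}{nq}}\Bigr\}
 \le ch\min\{1,x_i^{-1/2}\}.
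\]
Adding this to (\ref{dead}) completes the proof.
\end{proof}

\begin{note}
The case $b_i^0=0$ is included. By (\ref{signs}) the sum in (\ref{dead}) is then
empty.
\end{note}

\subsection{Existence and bounds of derivatives of the semigroup}\label{sec:all}

\begin{pro}\label{all}
Let $f$ be bounded and Borel on $\SSS_0$ and let $t>0$. Then $P_tf$ is smooth up
to the boundary, and for all $n\ge1$ and $k_1,\dots,k_n\in V$,
\begin{equation}\label{deriv}
 |\partial_{k_1}\cdots\partial_{k_n}P_tf(x)|
 \le c_n\norm f\prod_{l=1}^n\frac1{\sqrt{t\,(t+a_{k_l}(x))}} .
\end{equation}
\end{pro}

\begin{proof}
By (\ref{scaling}) we may take $t=1$. Let $h_1,\dots,h_n\in(0,1]$ and write
$\Delta_lF(x)=F(x+h_le_{k_l})-F(x)$. Then
\begin{equation}\label{factor}
 \Delta_1\cdots\Delta_n\,\mu_x^1
 =\Bigl(\mu^{1/n}_{x/n+h_1e_{k_1}}-\mu^{1/n}_{x/n}\Bigr)*\dots*
  \Bigl(\mu^{1/n}_{x/n+h_ne_{k_n}}-\mu^{1/n}_{x/n}\Bigr).
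\end{equation}
Indeed, by Lemma \ref{branching} both sides expand to
\[
 \sum_{L\subset\{1,\dots,n\}}(-1)^{n-|L|}\,\mu^1_{x+\sum_{l\in L}h_le_{k_l}} .
\]
Apply Lemma \ref{first} with $\theta=1/n$ to each factor. For $u=P_1f$ this gives
\begin{equation}\label{diffs}
 |\Delta_1\cdots\Delta_nu(x)|\le c_n\norm f\prod_{l=1}^n\frac{h_l}{\sqrt{1+a_{k_l}(x)}} .
\end{equation}
In particular $u$ is Lipschitz.

To pass to derivatives, let $\psi$ be a smooth probability density with compact
support in $(0,1)^d$, and put $u_\epsilon(x)=\int u(x+\epsilon y)\psi(y)\,dy$.
The $a_k$ are nondecreasing in each coordinate, so the smooth functions
$u_\epsilon$ also satisfy (\ref{diffs}). Letting $h_l\downarrow0$ shows that
their derivatives obey the bound (\ref{deriv}) with $t=1$, for every $n$ and
uniformly in $\epsilon$. Since $u_\epsilon\to u$ uniformly, the
Arzel\`a--Ascoli theorem shows that $u$ is smooth and obeys the same bounds.
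\end{proof}

\subsection{Bounds in terms of the semigroup norm}\label{sec:norm}

\begin{pro}\label{smoothing}
For $f\in\SSS^\alpha$, $D\in\SD$ and $t>0$,
\[
 \norm{DP_tf}\le c|f|_\alpha t^{\alpha/2-1},\qquad
 \norm{\SA^0DP_tf}\le c|f|_\alpha t^{\alpha/2-2}.
\]
\end{pro}

\begin{proof}
We first show that for bounded Borel $f$,
\begin{equation}\label{crude}
 \norm{DP_tf}\le ct^{-1}\norm f,\qquad\norm{\SA^0DP_tf}\le ct^{-2}\norm f .
\end{equation}
In (\ref{deriv}), a single derivative $\partial_k$ contributes a factor of at
most $t^{-1}$. A pair $\partial_k^2$ multiplied by $a_k$ contributes
$a_k/(t(t+a_k))\le t^{-1}$. This proves the first bound. It also bounds by
$ct^{-2}\norm f$ every term of $\SA^0DP_tf$ in which no derivative falls on the
coefficient of $D$. Other terms occur only when $D=a_l\partial_l^2$. They are
constant multiples of $\partial_l^2P_tf$ and $a_k\partial_k\partial_l^2P_tf$,
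where $x_k$ is a summand of $a_l$. For such $k$ we have $a_k=x_k\le a_l$, so
these terms satisfy the same bound. This proves (\ref{crude}).

Now let $f\in\SSS^\alpha$, and let $(Q,m)$ be $(D,1)$ or $(\SA^0D,2)$. By
(\ref{crude}), $QP_sf\to0$ uniformly as $s\to\infty$, and
\[
 \norm{QP_sf-QP_{2s}f}=\norm{QP_s(f-P_sf)}\le c|f|_\alpha s^{\alpha/2-m}.
\]
Sum over $s=t,2t,4t,\dots$.
\end{proof}

\begin{lem}\label{product}
Let $\phi$ be $\alpha$-H\"older on $\SSS_0$ with compact support. Then for all
$g\in\SSS^\alpha$,
\[
 \|\phi g\|_\alpha\le\norm\phi\,|g|_\alpha+c_\phi\norm g .
\]
In particular $\phi\in\SSS^\alpha$.
\end{lem}

\begin{proof}
For the solution of (\ref{model}) with $\theta=1$,
\[
 P_t(\phi g)(x)-\phi(x)g(x)=\phi(x)(P_tg-g)(x)+E\bigl[(\phi(x_t)-\phi(x))g(x_t)\bigr].
\]
So it suffices to show that $E|\phi(x_t)-\phi(x)|\le c_\phi t^{\alpha/2}$, and
we may assume $t\le1$. We have
\[
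 |\phi(y)-\phi(x)|\le c_\phi\Bigl(\frac{|y-x|}{1+|x|}\Bigr)^\alpha .
\]
For $x$ in a large ball this is the H\"older condition. For $x$ outside that
ball, the left side vanishes unless $|y-x|\ge(1+|x|)/2$. By (\ref{model}) and
(\ref{feller}), $E|x_t-x|^2\le ct(1+|x|)$, and Jensen's inequality gives the
claim. For the last assertion take $g=1$.
\end{proof}

% ============================================================
\section{PROOF OF UNIQUENESS}\label{sec:unique}
% ============================================================

We begin by integrating the bounds of Proposition \ref{smoothing} in time.

\begin{thm}\label{resolvent}
There is a constant $c_0$ with the following property. For $f\in\SSS^\alpha$ and
$\lambda,\delta>0$, the function $u=R_\lambda^\delta f$ lies in
$\SC_b^2(\SSS_0)$, and
\begin{enumerate}
\item[(a)] $\norm{Du}\le c_0\lambda^{-\alpha/2}|f|_\alpha$ for all $D\in\SD$;
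\item[(b)] $|Du|_\alpha\le c_0|f|_\alpha$ for all $D\in\SD$;
\item[(c)] $(\lambda-\SA^0)u=e^{-\lambda\delta}P_\delta f$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\delta>0$, Proposition \ref{all} allows differentiation under the
integral and gives $u\in\SC_b^2(\SSS_0)$. Part (a) follows from the first bound
in Proposition \ref{smoothing}.

For (b), apply (\ref{dynkin}) to $g=DP_tf$. By Proposition \ref{smoothing},
\[
 \norm{P_sg-g}\le\min\{2\norm g,\ s\norm{\SA^0g}\}
 \le c|f|_\alpha t^{\alpha/2-1}\min\{1,s/t\}.
\]
The integral of the right side over $t\in(0,\infty)$ is
$c'|f|_\alpha s^{\alpha/2}$.

For (c), note that $\SA^0u$ is bounded and continuous. By (\ref{dynkin}),
$\SA^0u(x)$ is therefore the right derivative at $s=0$ of
$P_su(x)=e^{\lambda s}\int_{\delta+s}^\infty e^{-\lambda t}P_tf(x)\,dt$. This
derivative equals $\lambda u(x)-e^{-\lambda\delta}P_\delta f(x)$.
\end{proof}

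Existence is needed for both $\SA$ and $\tilde\SA$.

\begin{lem}\label{exist}
If $\SL$ is admissible on $H_I$ for some $I\subset V$, then $\MP(\SL,\nu)$ has a
solution for every probability $\nu$ on $H_I$.
\end{lem}

\begin{proof}
By taking countable mixtures we may assume that $\nu$ has compact support.
Extend the coefficients to $\RR^d$ by replacing $x_i$ with $x_i\vee0$ for
$i\in I$. By Remark \ref{standard}(a) there is a weak solution up to explosion.
For $i\in I$ we have $q_i=0$ and $p_i\ge0$ on $\{x_i\le0\}$. It\^o's formula
then shows that $((-x_t^{(i)})\vee0)^3$ is nonincreasing, so the solution stays
in $H_I$. On $H_I$ the function
\[
 v(x)=1+\sum_{i\in I}x_i+\sum_{j\notin I}(1+x_j^2)^{1/2}\ge1+|x|
\]
satisfies $\SL v\le c_\SL v$. Thus $e^{-c_\SL t}v(x_t)$ is a nonnegative local
supermartingale up to explosion, which rules out explosion.
\end{proof}

\begin{thm}\label{perturbed}
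Let $\tilde\SA=\SA^0+\SB$ be an admissible operator on $\SSS_0$ of the form
(\ref{pert}). Suppose that the $\phi_D$ are $\alpha$-H\"older with compact
support and that $\sum_D\norm{\phi_D}\le1/(4c_0)$. Then
\begin{enumerate}
\item[(a)] there is a $\lambda_0>0$ such that (\ref{key}) holds for all
$f\in\SSS^\alpha$, $\lambda\ge\lambda_0$ and $\delta>0$;
\item[(b)] $\tilde\SA$ is well-posed.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{product} and Theorem \ref{resolvent},
\[
 \|\SB R_\lambda^\delta f\|_\alpha
 \le c_0\sum_{D\in\SD}\bigl(\norm{\phi_D}+c_{\phi_D}\lambda^{-\alpha/2}\bigr)|f|_\alpha ,
\]
which proves (a).

For (b), existence is Lemma \ref{exist}. Let $E$ and $E'$ be the expectations
under two solutions of $\MP(\tilde\SA,\nu)$. Fix $\lambda\ge\lambda_0$ and put
\[
 \Lambda(f)=\int_0^\infty e^{-\lambda t}\bigl(Ef(x_t)-E'f(x_t)\bigr)dt,\qquad
 \|\Lambda\|=\sup_{\|f\|_\alpha\le1}|\Lambda(f)|\le\frac2\lambda .
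\]
Let $f\in\SSS^\alpha$ and $u=R_\lambda^\delta f$. Both $u$ and $\tilde\SA u$ are
bounded, so $M_u$ is a martingale. It follows that
\[
 \int_0^\infty e^{-\lambda t}E\bigl[(\lambda-\tilde\SA)u(x_t)\bigr]dt=\nu(u),
\]
and likewise for $E'$. Hence $\Lambda((\lambda-\tilde\SA)u)=0$. By Theorem
\ref{resolvent}(c) and (\ref{key}),
\[
 e^{-\lambda\delta}|\Lambda(P_\delta f)|=|\Lambda(\SB u)|
 \le\tfrac12\|\Lambda\|\,\|f\|_\alpha .
\]
As $\delta\downarrow0$, $P_\delta f\to f$ uniformly. Thus
$\|\Lambda\|\le\frac12\|\Lambda\|$, and $\Lambda$ vanishes on $\SSS^\alpha$.

This holds for every $\lambda\ge\lambda_0$. By uniqueness of Laplace transforms
and continuity in $t$, we get $Ef(x_t)=E'f(x_t)$ for all $t\ge0$ and
$f\in\SSS^\alpha$. By Lemma \ref{product}, $\SSS^\alpha$ contains all smooth
functions of compact support. So the one-dimensional distributions agree, and
Remark \ref{standard}(c) gives uniqueness.
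\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A solution exists by Lemma \ref{exist} with $I=V$. For uniqueness, fix
$x^0\in\SSS$ and construct $\alpha$, $\SA^0$ and $\tilde\SA$ as in Step 2 of
Subsection \ref{sec:outline}. The constant $c_0$ does not depend on $r$, so
$\sum_D\norm{\phi_D}\le1/(4c_0)$ for small $r$. By Theorem \ref{perturbed},
$\tilde\SA$ is then well-posed. Since $\tilde\SA=\SA$ on $U(x^0,r)$, Remark
\ref{standard}(d) gives (\ref{local}), and Step 1 completes the proof.
\end{proof}

\end{document}
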